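\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cl#1{\langle#1\rangle}
\def\Test{\textsc{Test}}
\def\Next{\textsc{Next}}
\DeclareMathOperator{\NCP}{NCP}
\DeclareMathOperator{\VI}{VI}

\begin{document}

\title{The Hardness of P-Function Complementarity and of Unique-Sink
Orientations of Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study two problems in which every subproblem has a unique
  solution: the complementarity problem for P-functions, which are the
  nonlinear counterparts of P-matrices, and finding the sink of a
  unique-sink orientation (USO) of the box $\{0,\dots,R\}^n$, with $R$
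  given in binary. We prove that the first is hard, and the second
  complete, for the class Unique End of Potential Line. With oracle
  access, both need $2^n-1$ evaluations, even for randomized algorithms
  and parameters of polynomial bit length. In every fixed dimension,
  nested bisection is optimal up to doubly logarithmic factors.
\end{abstract}

\section{Introduction}

A linear complementarity problem with a P-matrix has exactly one
solution, and so has each subproblem obtained by fixing variables. Does
this hereditary uniqueness lead to an efficient algorithm? The question
underlies the theory of unique-sink orientations~\cite{StiWat,SzaWel},
including the counting results of Foniok, G\"artner, Klaus and
Sprecher~\cite{FGKS} from which this work started. Hardness under
polynomial reductions has been known when uniqueness is required only for
variables fixed in one prescribed order~\cite{FGMS}. We show that
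requiring it for \emph{all} subproblems does not help: the complementarity
problem for P-functions and the sink problem for USOs of boxes are as hard
as following an exponentially long line. The main new step is a linear
change of variables that turns positive \emph{leading} principal minors
into positive principal minors. Our maps are piecewise affine and our
boxes have long sides; the cases of affine maps and of cubes remain open.

\subsection*{Unique-sink orientations}

Let $[n]:=\{1,\dots,n\}$. The maximum norm is written $\|\cdot\|$, and
logarithms are binary.

The \emph{box} $\{0,\dots,R\}^n$ is the graph in which $u$ is adjacent to
$u\pm e_i$. A \emph{sub-box} is a product of nonempty integer intervals.
An orientation of the box is a \emph{unique-sink orientation} (\emph{USO})
if each sub-box induces a digraph with exactly one sink. For $R=1$ these
are the USOs of the $n$-cube. (They differ from the grid USOs
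of~\cite{GMR}, whose factors are complete graphs instead of paths.) A
\emph{vertex evaluation} returns the directions of all edges at a given
vertex.

\subsection*{Complementarity problems}

For $F\colon\R^n\to\R^n$, the problem $\NCP(F)$ asks for a vector $x$ with
\[
x\ge0,\qquad F(x)\ge0,\qquad x^TF(x)=0.
\]
The map $F$ is a \emph{P-function}~\cite{MorRhe} if
$\max_i\,(x-y)_i(F(x)-F(y))_i>0$ whenever $x\ne y$. An affine map $Mx+q$
has this property exactly if $M$ is a \emph{P-matrix}, that is, has
positive principal minors; $\NCP(F)$ is then the \emph{P-LCP}. Every
differentiable map whose Jacobians are P-matrices is a
P-function~\cite{GalNik,MorRhe}.

We use a quantitative version. For $\kappa\ge2$, let $\cP(n,\kappa)$
consist of the maps with $\|F(0)\|\le\kappa$ and, for all $x,y$,
\begin{equation}\label{eq:P}
\|F(x)-F(y)\|\le\kappa\|x-y\|,\qquad
\max_i\,(x-y)_i\bigl(F(x)-F(y)\bigr)_i\ge\|x-y\|^2/\kappa .
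\end{equation}
A rational P-LCP belongs to this class with $\log\kappa$ polynomial in its
encoding length (see Lemma~\ref{lem:modulus}). So an efficient algorithm
is one that is polynomial in $n$ and $\log\kappa$.

Let $C$ be a product of compact intervals. A point $x\in C$ solves the
\emph{variational inequality} $\VI(F,C)$ if $F(x)^T(y-x)\ge0$ for all
$y\in C$. Equivalently, $x_i$ is the lower end of its interval if
$F_i(x)>0$, and the upper end if $F_i(x)<0$. For $F\in\cP(n,\kappa)$ a
solution exists by Brouwer's theorem. If $x$ solves $\VI(F,C)$ and $y$
solves $\VI(F+e,C)$ for a constant vector~$e$, then
$(x-y)_i(F(x)-F(y)-e)_i\le0$ for all~$i$, and hence
\begin{equation}\label{eq:stab}
\|x-y\|\le\kappa\|e\| .
\end{equation}
In particular, the solution is unique. For $C=[0,\kappa^2+1]^n$ it
satisfies $x_iF_i(x)\le0$ for all~$i$, so \eqref{eq:P} with $y=0$ gives
$\|x\|\le\kappa^2$. It is therefore the unique solution of $\NCP(F)$.

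\section{Search problems and reductions}

No polynomial algorithm is known for the P-LCP; see~\cite{NagVeg,MVV} for
recent work. It cannot be NP-hard unless
$\text{NP}=\text{co-NP}$~\cite{Meg}. Fearnley, Gordon, Mehta and
Savani~\cite{FGMS} placed it, together with the sink problem for cubes, in
the class UEOPL of problems that reduce to \textsc{UniqueEOPL}, and they
conjectured both to be complete.

An instance of \textsc{UniqueEOPL} consists of circuits
$S,P\colon\{0,1\}^\ell\to\{0,1\}^\ell$ and
$V\colon\{0,1\}^\ell\to\{0,\dots,2^n-1\}$ with $P(0)=0\ne S(0)$ and
$V(0)=0$. The task is to find an \emph{end}, which is an $x$ with
$P(S(x))\ne x$, or one of the following \emph{violations}:
\begin{enumerate}
\item[(V1)] an $x$ with $S(x)\ne x$, $P(S(x))=x$ and $V(S(x))\le V(x)$;
\item[(V2)] an $x\ne0$ with $S(P(x))\ne x$;
\item[(V3)] distinct $x,y$ with $S(x)\ne x$ and $S(y)\ne y$ such that
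  $V(x)=V(y)$ or $V(x)<V(y)<V(S(x))$.
\end{enumerate}
A reduction is \emph{promise-preserving} if it maps instances without
violations to instances without violations.

The problem shown to be complete in~\cite{FGMS} is \emph{one-permutation
discrete contraction} (OPDC). Here circuits
$D_1,\dots,D_n$ assign the values up, down or zero to the points of a box.
One has to find a common zero, or a violation for some~$i$. A violation
involves points at which $D_1,\dots,D_{i-1}$ vanish and which agree in all
coordinates after the $i$th. It is either two such points with $D_i$ zero,
or two such points $p,q$ with $p_i=q_i+1$, $D_i(p)$ down and $D_i(q)$ up,
or one such point at which $D_i$ leads out of the box. Thus OPDC
constrains only the subproblems in which the \emph{last} coordinates are
fixed.

An instance of \textsc{Box-USO} consists of $n$, of $R$ in binary, and of a
circuit that directs each edge of the box. The task is to find a sink or a
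violation. A violation is a sub-box with two sinks, or a partition of a
sub-box into two sub-boxes with a sink of each, neither of which is a sink
of the union. A USO has no violation, and induction on the size of a
sub-box shows that every other orientation has one.

\begin{theorem}\label{thm:complete}
\textsc{Box-USO} is UEOPL-complete under promise-preserving reductions.

Moreover, from an instance of \textsc{UniqueEOPL} without violations one
can compute in polynomial time a number $\kappa$, in binary, and a
polynomial-time program that evaluates a piecewise affine map
$F\in\cP(n,\kappa)$ at rational points. The end of the line can be read
off from any point within distance~$1$ of the solution of $\NCP(F)$.
\end{theorem}

The proof is in Section~\ref{sec:complete}. For the promise versions we
obtain
\[
\text{P-LCP}\le\text{cube USO}\equiv\text{box USO, $R$ unary}
\le\text{box USO}\equiv\text{OPDC}\equiv\textsc{UniqueEOPL}.
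\]
The first reduction is that of Stickney and Watson~\cite{StiWat}. The
first equivalence is the next lemma, whose analogue for grid USOs is
in~\cite{BFGSSW}. So the theorem differs from the conjecture
of~\cite{FGMS} on cubes only in how $R$ is encoded.

\begin{lemma}
Finding the sink of a USO of $\{0,\dots,R\}^n$ reduces to finding the sink
of a USO of the $nR$-cube, with one old vertex evaluation for each new one.
\end{lemma}

\begin{proof}
It suffices to replace a coordinate with range $\{0,\dots,R\}$ by two
coordinates $r\in\{0,\dots,m\}$ and $s\in\{m,\dots,R\}$, where $0<m<R$. We
let $(r,s)$ stand for $r+s-m$. If $s>m$, the $r$-edges point upwards. If
$r<m$, the $s$-edges point downwards. All other edges inherit their
direction.

Take a sub-box with ranges $[r_1,r_2]$ and $[s_1,s_2]$. If $s_1>m$, each
sink has $r=r_2$, and if $r_2<m$, each sink has $s=s_1$. If $s_1=r_2=m$,
each sink lies on the path $\{s=m\}\cup\{r=m\}$, and no edge leaves this
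path. In all cases the sinks correspond to those of a sub-box of the given
USO.
\end{proof}

\section{Counting evaluations}

For cubes, Schurr and Szab\'o~\cite{SchSza} proved an almost quadratic
deterministic lower bound, while the algorithms of Szab\'o and
Welzl~\cite{SzaWel} are exponential; Hansen and Zwick~\cite{HanZwi} give a
recent account. Two large families of P-functions can be solved with a
number of evaluations polynomial in the dimension and the number of bits
of accuracy. These are the strongly monotone maps, by the ellipsoid
method~\cite{Lut}, and the maps $x-f(x)$ with $f$ a contraction in the
maximum norm, by a theorem of Chen, Li and Yannakakis~\cite{CLY}. For the
related problem of Tarski fixed points, nested bisection is optimal in
dimension two~\cite{EPRY} but not in dimension three~\cite{FPS}. Our two
problems behave differently.

\begin{theorem}\label{thm:lower}
There is a constant $C_0$ such that the following holds for all integers
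$n,b\ge2$ and all $R,\kappa$ with $\log R,\log\kappa\ge C_0n^7b\log b$. A
randomized algorithm with success probability at least $1/2$ needs at
least $b^n-1$ evaluations in the worst case
\begin{enumerate}
\item[(a)] to find the sink of a USO of $\{0,\dots,R\}^n$;
\item[(b)] to find a point within distance $1$ of the solution of
  $\NCP(F)$ for $F\in\cP(n,\kappa)$, even if an evaluation at $x$ returns
  the restriction of $F$ to the whole unit ball around~$x$.
\end{enumerate}
\end{theorem}

The table collects the resulting bounds. Its last two rows also hold for
$\cP(n,\kappa)$, with $\kappa$ in place of~$R$.

\begin{center}
\begin{tabular}{l|ll}
class&lower bound&upper bound\\
\hline
cube USOs (deterministic)&$\Omega(n^2/\log n)$~\cite{SchSza}&
  $O(1.61^n)$~\cite{SzaWel}\\
box USOs, $\log R=\lceil 2C_0n^7\rceil$&$2^n-1$&$2^{O(n\log n)}$\\
box USOs, $n$ fixed&$\Omega\bigl((\log R/\log\log R)^n\bigr)$&
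  $O\bigl((\log R)^n\bigr)$
\end{tabular}
\end{center}

\subsection{An upper bound by nested bisection}

The method is standard; we include its analysis for comparison.

\begin{theorem}
The sink of a USO of $\{0,\dots,R\}^n$ can be found with
$(1+\log(R+1))^n$ evaluations. For $F\in\cP(n,\kappa)$, the solution of
$\NCP(F)$ can be found to within $1/\kappa$ with $(O(n\log\kappa))^n$
evaluations.
\end{theorem}

\begin{proof}
Let $u(j)$ be the sink of the slice $u_n=j$. Exactly one of $u(j)$ and
$u(j+1)$ has an outgoing edge into the slice of the other. This orients
the path $0,\dots,R$. Sinks of the path correspond to sinks of the box, so
all edges of the path point to its only sink. Binary search finds it,
computing each $u(j)$ recursively.

For the second claim, let $C=[0,\kappa^2+1]^n$, let $\Pi$ be the projection
onto~$C$, and put $H(x)=x-\Pi(x-F(x))$. Then $H$ vanishes at the solution.
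Each $H_i(x)-H_i(y)$ is a convex combination of $x_i-y_i$ and
$F_i(x)-F_i(y)$, so $H$ is $\kappa$-Lipschitz. Suppose that
$|H_i(x)|,|H_i(y)|\le\delta$ for $i\le k$ and that $|x_i-y_i|\le\delta$ for
$i>k$. Then every positive product in~\eqref{eq:P} has a factor of
absolute value at most $2\delta$, whence $\|x-y\|\le2\kappa^2\delta$.

Let $\delta_k=(2\kappa^3)^{k-n-1}$. Given $x_{k+1},\dots,x_n$, procedure~$k$
finds $x_1,\dots,x_k$ with $|H_i(x)|\le\delta_k$ for $i\le k$. It bisects
on~$x_k$, calling procedure $k-1$ for each value, and keeps one point with
$H_k\le0$ and one with $H_k\ge0$. The two ends of the range provide the
first such pair. After $O(n\log\kappa)$ steps the $k$th coordinates differ
by at most $\delta_{k-1}$, so $|H_k|\le2\kappa^3\delta_{k-1}=\delta_k$ at
both points. The result of procedure~$n$ is within
$2\kappa^2\delta_n=1/\kappa$ of the solution.
\end{proof}

\subsection{From leading minors to all principal minors}

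For an integer $K\ge2$, call an $n\times n$ matrix \emph{$K$-nested} if its
entries have absolute value at most $K$ and its leading principal minors
are at least $1/K$. Put
\begin{equation}\label{eq:B}
\varepsilon=(2nK)^{-5n^2},\qquad B_{ki}=(\varepsilon i)^{k-1}\quad(k,i\in[n]).
\end{equation}
Scaling by powers of $\varepsilon$ to make the leading minors dominate goes
back to Fisher and Fuller~\cite{FisFul}. Combined with a Vandermonde
matrix, it makes all coordinate subspaces of equal dimension behave alike.

\begin{lemma}\label{lem:mix}
If $J$ is $K$-nested, then every principal minor of $B^TJB$ is at least
$\varepsilon^{n^2}/(2K)$.
\end{lemma}

\begin{proof}
Let $I\subseteq[n]$ and $|I|=r$. By the Cauchy--Binet formula,
\[
\det(B^TJB)_{I,I}=\sum_{|X|=|Y|=r}\det B_{X,I}\,\det J_{X,Y}\,\det B_{Y,I}.
\]
Here $\det B_{X,I}$ is $\varepsilon^{\sum_{k\in X}(k-1)}$ times an integer
of absolute value at most $n!\,n^{n^2}\le n^{2n^2}$. For $X=[r]$ the
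exponent is $\binom r2$ and the integer is a nonzero Vandermonde
determinant. For every other $X$ the exponent is larger. So the term with
$X=Y=[r]$ is at least $\varepsilon^{r(r-1)}/K$, and the absolute values of
the other terms add up to at most
\[
\varepsilon^{r(r-1)+1}\,4^n\,n^{4n^2}\,n!\,K^n\le\varepsilon^{r(r-1)}/(2K).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:modulus}
Let $M$ have entries in $[-1,1]$ and principal minors at least
$\gamma\in(0,1]$. Then $\max_i x_i(Mx)_i\ge(\gamma/n!)^2\|x\|^2$ for
all~$x$.
\end{lemma}

\begin{proof}
Let $y=Mx$ and $\mu=\max\{0,x_1y_1,\dots,x_ny_n\}$. For each $i$ there is
$\theta_i\in[0,1]$ with $|(1-\theta_i)x_i+\theta_iy_i|\le\sqrt\mu$. Let
$\Theta$ be the diagonal matrix of the $\theta_i$ and let
$A=I_n-\Theta+\Theta M$. The entries of $A$ lie in $[-1,1]$. By
multilinearity, $\det A$ is a convex combination of $1$ and principal
minors of~$M$, so $\det A\ge\gamma$. Cramer's rule gives
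$\|x\|\le(n!/\gamma)\|Ax\|\le(n!/\gamma)\sqrt\mu$.
\end{proof}

\subsection{A P-function that hides a line}\label{sec:hide}

Fix integers $n,b,N\ge2$, and put $T=b^n-1$ and $Q=32nbN$. A \emph{line}
is a sequence of \emph{labels} $v_0,\dots,v_T\in[N]$. The label $v_0$ is
known, and the others are accessed by two operations. The call
$\Test(i,w)$ tells whether $w=v_i$, and $\Next(i,v_i)$ returns $v_{i+1}$.

We first build a map $G$ with positive leading minors. Its variable $z_k$
stores the labels that belong to the $k$th digit of a counter in
base~$b$, and $z_1,\dots,z_{k-1}$ are reused to compute each of them. This
layout comes from Bennett's pebbling~\cite{Ben}, which has been used for
lines in~\cite{BPR,HubYog} and in the hardness proof for
OPDC~\cite{FGMS}.

Every index $i\in[T]$ has a unique representation $i=t+jb^{k-1}$ with
$k\in[n]$, $j\in[b-1]$ and $b^k\mid t$. Define its \emph{mark} $p_i$ and
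the scaled distance of $z\in\R^n$ from it by
\[
p_i=8\sum_{l=1}^{j}Q^{bk-l}\,v_{t+lb^{k-1}},\qquad
d_i(z)=\frac{|z_k-p_i|}{Q^{bk-j}} .
\]
We say that $z$ \emph{touches} $i$ if $d_i(z)<3$. When $k$ and $t$ are
understood, we write $p^j,d^j$ for $p_i,d_i(z)$, and we set $p^0=d^0=0$.
As $8N+3\le Q/2$,
\begin{equation}\label{eq:nest}
d^j<3\quad\Longrightarrow\quad d^{j-1}\le1/2 .
\end{equation}
With $\cl{s}:=\min\{1,\max\{0,s\}\}$, let
\[
\chi_{k,t}(z_k)=\sum_{j=1}^{b-1}(p^j-p^{j-1})\,\cl{2-2d^{j-1}} .
\]
This function has values in $[0,Q^{bk}]$. Each summand has Lipschitz
constant at most $16N/Q$, so the sum has Lipschitz constant at most
$1/(2n)$. By~\eqref{eq:nest}, its fixed point is $p^{b-1}$.

Given $z$, we define \emph{times} $t_k$, \emph{clocks} $c_k\in[0,1]$ and
\emph{targets} $\psi_k$ from the top down. Let $t_n=0$ and $c_n=1$. For
$k=n,\dots,1$, with $d^j$ referring to $k$ and $t_k$, let
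\begin{align*}
\psi_k(z)&=\min\bigl\{\chi_{k,t_k}(z_k),\ Q^{bk}\cl{2c_k-1}\bigr\},\\
t_{k-1}&=t_k+b^{k-1}\cdot\bigl|\{j\in[b-1]:d^j<2\}\bigr|,\\
c_{k-1}&=\min\bigl\{1,\ 2c_k,\ |d^1-2|,\dots,|d^{b-1}-2|\bigr\}.
\end{align*}
A time can jump only where its clock is zero. This makes the targets
continuous.

\begin{lemma}\label{lem:psi}
For all $z,z'$ and $k$ we have
$|\psi_k(z)-\psi_k(z')|\le\frac1{2n}\max_{l\ge k}|z_l-z'_l|$.
\end{lemma}

\begin{proof}
Primes refer to $z'$. Let $\Delta_k=\max_{l\ge k}|z_l-z'_l|$ and
$\Delta_{n+1}=0$. Put $D_k=|c_k-c'_k|$ if $t_k=t'_k$, and $D_k=c_k+c'_k$
otherwise. We claim that
\[
D_{k-1}\le\max\bigl\{2D_k,\ |z_k-z'_k|/Q^{b(k-1)+1}\bigr\}.
\]
If $t_k\ne t'_k$, then $t_{k-1}\ne t'_{k-1}$, and we use $c_{k-1}\le2c_k$.
If $t_{k-1}=t'_{k-1}$, we compare the two minima term by term. In the
remaining case $t_k=t'_k$, and for some $j$ the number $2$ lies between
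$d^j(z)$ and $d^j(z')$. Then $c_{k-1}+c'_{k-1}\le|d^j(z)-d^j(z')|$, which
proves the claim.

Since $D_n=0$, induction gives $D_k\le Q^{-bk-1}\Delta_{k+1}$. If
$t_k=t'_k$, then
\[
|\psi_k(z)-\psi_k(z')|\le\max\bigl\{|z_k-z'_k|/(2n),\ 2Q^{bk}D_k\bigr\}.
\]
If $t_k\ne t'_k$, the same bound follows from $0\le\psi_k\le2Q^{bk}c_k$. It
is at most $\Delta_k/(2n)$.
\end{proof}

Although $\psi_k$ does not depend on $z_1,\dots,z_{k-1}$, these variables
are needed to compute it.

\begin{lemma}\label{lem:local}
The times and clocks of $z$, and the label $v_{t_0}$, can be computed with
at most $nb$ calls of \Test. A call $\Test(i,w)$ made here succeeds only if
$z$ touches~$i$, and $t_0$ is zero or touched. If
$|z_l-\psi_l(z)|\le4n$ for all $l<k$, then computing $\psi_k(z)$ needs at
most one further label, namely $v_{t_0+1}$.
\end{lemma}

\begin{proof}
Suppose that $t_k$ and $c_k$ are known. By~\eqref{eq:nest}, the $j$ with
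$d^j<3$ form a set $\{1,\dots,m\}$, possibly with $m=0$. Given $p^{j-1}$,
at most one $w\in[N]$ satisfies
$|z_k-p^{j-1}-8Q^{bk-j}w|<3Q^{bk-j}$, and $d^j<3$ holds exactly if this $w$
exists and passes $\Test(t_k+jb^{k-1},w)$. So we can find $m$ and
$p^1,\dots,p^m$. Distances $d^j\ge3$ affect neither $t_{k-1}$ nor
$c_{k-1}$, and $t_{k-1}$ is $t_k$ or one of the touched indices just found.
This proves the first two assertions.

For the third, we first observe that
\begin{equation}\label{eq:full}
c_l=1\text{ and }|z_l-\psi_l(z)|\le4n\quad\Longrightarrow\quad
c_{l-1}=1\text{ and }t_{l-1}=t_l+(b-1)b^{l-1}.
\end{equation}
Indeed, $\psi_l(z)=\chi_{l,t_l}(z_l)$ in this case, so $z_l$ is within
$8n\le Q$ of the fixed point of $\chi_{l,t_l}$. Hence all distances $d^j$
of level $l$ are at most~$1$.

Now return to level $k$. The summands of $\chi_{k,t_k}(z_k)$ with $j\le m$
are known, and those with $j>m+1$ vanish. So $\psi_k(z)$ is known unless
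$m<b-1$, $d^m<1$ and $c_k>1/2$. In that case $t_{k-1}=t_k+mb^{k-1}$ and
$c_{k-1}=1$. Applying \eqref{eq:full} for $l=k-1,\dots,1$ gives
$t_0=t_{k-1}+b^{k-1}-1$. The missing label has index
$t_k+(m+1)b^{k-1}=t_0+1$.
\end{proof}

We now switch off each target where it cannot be computed. The switch
looks only at the \emph{values} of the preceding components, and for this
reason it does no harm to the leading minors. For $k=1,\dots,n$ let
\begin{equation}\label{eq:G}
\eta_k=2(n+1-k)-\max_{l<k}|G_l|,\qquad
g_k=\min\bigl\{\psi_k,\ Q^{bk}\cl{\eta_k}\bigr\},\qquad
G_k=z_k-g_k,
\end{equation}
where $\eta_1=2n$. Note that $\eta_{k+1}\le\eta_k-2$, that $g_k=\psi_k$ if
$\eta_k\ge1$, and that $g_k=0$ if $\eta_k\le0$. From now on,
$K=2n(1+Q^{bn})^n$.

\begin{lemma}\label{lem:G}
The map $G\colon\R^n\to\R^n$ has the following properties.
\begin{enumerate}
\item[(a)] $G(z)$ can be computed from the tests of Lemma~\ref{lem:local}
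  and at most one call $\Next(t_0,v_{t_0})$, in time polynomial in $n$,
  $b$, $\log N$ and the encoding length of~$z$.
\item[(b)] $G(z^*)=0$ for the point with $z^*_k=p_{b^n-b^{k-1}}$. In
  particular, $z^*_1=p_T$.
\item[(c)] For all $z,z'$ there is a $K$-nested matrix $J$ with
  $G(z)-G(z')=J(z-z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Compute $G_1,\dots,G_n$ in this order. The value $\psi_k$ is needed
only if $\eta_k>0$. Then $\eta_l>2$ for all $l<k$, so
$|z_l-\psi_l|=|G_l|<2n$, and Lemma~\ref{lem:local} applies.

(b) Downward induction with~\eqref{eq:full} shows that $z^*$ has $c_k=1$,
$t_k=b^n-b^k$ and $\psi_k=z^*_k$. Upward induction then gives
$\eta_k\ge2$ and $G_k=0$.

(c) Write $\Delta$ for the difference of the values at $z$ and~$z'$. By
Lemma~\ref{lem:psi},
\[
|\Delta z_k-\Delta G_k|=|\Delta g_k|
\le\frac1{2n}\max_{l\ge k}|\Delta z_l|+Q^{bn}\max_{l<k}|\Delta G_l| .
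\]
Hence $L\,\Delta G=U\,\Delta z$, where $L-I_n$ is strictly lower triangular
with entries bounded by $Q^{bn}$, and $U-I_n$ is upper triangular with
entries bounded by $1/(2n)$. Take $J=L^{-1}U$. Its leading principal minors
are those of~$U$, and so are at least $(1-\frac1{2n})^n\ge\frac12$. The
entries of $L^{-1}$ are bounded by $(1+Q^{bn})^{n-1}$, and therefore those
of $J$ by~$K$.
\end{proof}

With $\varepsilon$ and $B$ from~\eqref{eq:B}, let $h=1/(2n^2K)$ and
$a=1+n!\,Q^{bn}/(h\varepsilon^{n^2})$, and define
\begin{equation}\label{eq:F}
z(x)=hB(x-a\mathbf 1),\qquad F(x)=B^TG(z(x)).
\end{equation}
The affine map $z(\cdot)$ does not depend on the line. As the entries of
$B$ lie in $[0,1]$,
\begin{equation}\label{eq:small}
\|x-y\|\le1\quad\Longrightarrow\quad
\|z(x)-z(y)\|\le1\ \text{ and }\ \|G(z(x))-G(z(y))\|\le1/2 .
\end{equation}

\begin{lemma}\label{lem:F}
We have $F\in\cP(n,\kappa_0)$ for a number $\kappa_0\ge4a$ that depends
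only on $n,b,N$ and satisfies $\log\kappa_0=O(n^6b\log Q)$. The point $x^*$
with $z(x^*)=z^*$ is a zero of $F$ in $[0,2a]^n$, and thus solves
$\NCP(F)$.
\end{lemma}

\begin{proof}
Since $|\det B|\ge\varepsilon^{n^2}$ and $\|z^*\|\le Q^{bn}$, Cramer's rule
gives $\|x^*-a\mathbf1\|\le a$. For any $x,y$ we have $F(x)-F(y)=M(x-y)$,
where $M=hB^TJB$ and $J$ is $K$-nested. The entries of $M$ lie in $[-1,1]$,
so $F$ is $n$-Lipschitz and $\|F(0)\|\le2an$. By Lemma~\ref{lem:mix}, the
principal minors of $M$ are at least $\gamma=h^n\varepsilon^{n^2}/(2K)$. By
Lemma~\ref{lem:modulus}, we can take $\kappa_0=\max\{2an,(n!/\gamma)^2\}$.
Finally, $\log\kappa_0=O(n^4\log K)$ and $\log K=O(n^2b\log Q)$.
\end{proof}

\subsection{From P-functions to USOs}

The \emph{cell} of a vertex $u\in\{0,\dots,R\}^n$ is
\[
C(u)=\prod_{i=1}^n\bigl[\lfloor u_i/2\rfloor,\lceil u_i/2\rceil\bigr].
\]
For $F\in\cP(n,\kappa)$, let $x(u)$ be the solution of $\VI(F,C(u))$. If $u$
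and $u'$ are adjacent, one of their cells is a facet of the other. We
direct the edge towards the smaller cell if $x(u)=x(u')$, and towards the
larger cell otherwise. Call this orientation~$\phi_F$.

\begin{lemma}\label{lem:uso}
The orientation $\phi_F$ is a USO. The cell of its sink contains the
solution of $\VI(F,[0,\lceil R/2\rceil]^n)$.
\end{lemma}

\begin{proof}
Let $X=\prod_i\{l_i,\dots,r_i\}$ be a sub-box. Its cells have the union
$C=\prod_i[\lfloor l_i/2\rfloor,\lceil r_i/2\rceil]$. Let $x$ solve
$\VI(F,C)$.

Let $u$ be a sink of $X$ and let $y=x(u)$. Suppose that $F_i(y)<0$, so that
$y_i=\lceil u_i/2\rceil$. We claim that $u_i=r_i$. Otherwise $u'=u+e_i$
lies in~$X$. If $u_i$ is odd, then $C(u')$ is the smaller cell and
contains~$y$, so $x(u')=y$. If $u_i$ is even, then $C(u')$ is the larger
cell and $y_i$ is the lower end of its $i$th interval, so $x(u')\ne y$. In
both cases the edge leaves~$u$, a contradiction. In the same way,
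$F_i(y)>0$ implies $y_i=\lfloor u_i/2\rfloor$ and $u_i=l_i$. Hence $y=x$,
and so $x\in C(u)$.

Conversely, every $u\in X$ with $x\in C(u)$ has $x(u)=x$. Such a vertex is
a sink of $X$ exactly if no neighbor in $X$ has a smaller cell that
contains~$x$. This determines each $u_i$. If $x_i$ is an integer and
$l_i\le2x_i\le r_i$, then $u_i=2x_i$. Otherwise only one value in
$\{l_i,\dots,r_i\}$ has an interval that contains~$x_i$.
\end{proof}

\subsection{A lower bound for P-functions and USOs}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=4T^2$, choose the labels independently and uniformly, and let $F$ be
given by~\eqref{eq:F}. Then $\log Q=O(n\log b)$, so $R,\kappa\ge\kappa_0$
if $C_0$ is large enough. A vertex evaluation of $\phi_F$ at $u$ is
determined by $F$ on the unit ball around $u/2$. If $u$ is the sink, then
$\|u/2-x^*\|\le1$ by Lemmas~\ref{lem:F} and~\ref{lem:uso}. It therefore
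suffices to treat~(b) for this random~$F$, and we may take the algorithm to
be deterministic.

Call a point $x$ \emph{$s$-far} if $d_i(z(x))\ge4$ for all $i>s$.
By~\eqref{eq:small}, no $z(y)$ with $\|y-x\|\le1$ then touches an index
above~$s$. In the computation of $G(z(y))$ from Lemma~\ref{lem:G}(a), all
tests at such indices fail, and $t_0\le s$. Consequently, if $x$ is $s$-far
for two lines that agree in $v_0,\dots,v_{s+1}$, then an evaluation at $x$
has the same answer for both.

Suppose that the algorithm evaluates at $x^0,\dots,x^{T-2}$ and outputs
$x^{T-1}$. Let $E_s$ be the event that $x^r$ is $r$-far for all $r<s$. By
the previous paragraph and induction, $x^s$ coincides on $E_s$ with a point
$y^s$ that depends only on $v_0,\dots,v_s$. Let $i>s$ and fix
$v_0,\dots,v_{i-1}$. The possible positions of $p_i$ are $8$ apart on the
scale of~$d_i$, so at most one value of $v_i$ gives $d_i(z(y^s))<4$. Hence
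$\Pr(E_s\setminus E_{s+1})\le T/N$, and
\[
\Pr(E_T)\ge1-T^2/N=3/4 .
\]
On $E_T$ the output has $d_T(z(x^{T-1}))\ge4$. But $z(x^*)_1=p_T$, so every
$x$ with $\|x-x^*\|\le1$ has $d_T(z(x))\le1$. Thus $T-1$ evaluations give
success probability at most $1/4$.
\end{proof}

\section{Completeness for UEOPL}\label{sec:complete}

To turn the construction into a polynomial reduction, we have to solve the
variational inequality on a single cell exactly. This is possible because
within a cell only one of the switches in~\eqref{eq:G} can change.

\begin{lemma}\label{lem:cell}
Let $F$ be given by~\eqref{eq:F} and let $R=4a$. Using \Test\ and \Next, the
point $x(u)$ can be computed exactly in time polynomial in $n$, $b$ and
$\log N$.
\end{lemma}

\begin{proof}
Let $Z=z(C(u))$, and let $\Pi$ be the Euclidean projection onto this
parallelepiped. Computing $\Pi$ is a convex quadratic program and takes
polynomial time~\cite{KTK}. Let $k$ be the largest index with
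$\eta_k>-1/2$ at the point $z(u/2)$. By~\eqref{eq:small}, we have
$g_l=\psi_l$ for $l<k$ and $g_l=0$ for $l>k$ on all of~$Z$. For
$\theta\in[0,Q^{bk}]$ and $z\in Z$ put
\[
g^\theta(z)=\bigl(g_1(z),\dots,g_{k-1}(z),\theta,0,\dots,0\bigr).
\]
By Lemma~\ref{lem:psi}, $\Pi\circ g^\theta$ is a contraction of $Z$ with
factor $1/2$ in the Euclidean norm. Its fixed point $\zeta(\theta)$ is
therefore $2$-Lipschitz in~$\theta$. We can approximate $\zeta(\theta)$ to
polynomially many bits by iteration, rounding the preimage of each iterate
in $C(u)$ to a fixed precision.

The function $f(\theta)=\theta-g_k(\zeta(\theta))$ is $(2nK+3)$-Lipschitz,
and $f(0)\le0\le f(Q^{bk})$. Given $\delta>0$, we bisect, computing $f$ to
within $\delta/4$ and stopping when the computed value is at most
$\delta/2$ in absolute value. This finds $\theta$ with
$|f(\theta)|\le\delta$, in time polynomial in $\log(1/\delta)$ and the
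other parameters. The point $\zeta=\zeta(\theta)$ satisfies
$(\zeta-g^\theta(\zeta))^T(z'-\zeta)\ge0$ for all $z'\in Z$, and
$\zeta-g^\theta(\zeta)=G(\zeta)-f(\theta)e_k$. So its preimage solves
$\VI(F-f(\theta)B^Te_k,\,C(u))$. By~\eqref{eq:stab}, this preimage is within
$\kappa_0\delta$ of $x(u)$.

It remains to show that $x(u)$ is rational of polynomial encoding length,
since continued fractions then recover it from the approximation. The map
$F$ is evaluated by polynomially many comparisons, additions and
multiplications by constants, with all constants of polynomial length. It
is thus piecewise affine, with finitely many pieces, each of polynomial
length. The point $x(u)$ lies in the closure of an open set on which $F$
equals one piece $Mx+q$. By~\eqref{eq:P}, $M$ is a P-matrix. If $I$ is the
set of non-integer coordinates of $x(u)$, then $(Mx(u)+q)_I=0$. This is a
nonsingular linear system of polynomial length for $x(u)_I$.
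\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
For membership we reduce to OPDC. Let $D_i(u)$ be up if the edge to
$u+e_i$ is outgoing; otherwise let it be down if the edge to $u-e_i$ is
outgoing, and zero if not. A common zero is a sink. The first two kinds of
OPDC violation give the two kinds of \textsc{Box-USO} violation, and the
third cannot occur.

For hardness, take an instance of \textsc{UniqueEOPL}, with $n\ge2$. Call
$x$ \emph{terminal} if it is an end or a violation~(V1), \emph{isolated} if
$S(x)=P(x)=x$, and \emph{regular} otherwise. A regular $x$ has $P(S(x))=x$
and $V(S(x))>V(x)$, so $S(x)$ is not isolated. Let $b=2$ and $T=2^n-1$. We
let $\Test(i,x)$ succeed if
\[
V(x)\le i,\quad\text{and $x$ is terminal or $x$ is regular with
$i<V(S(x))$.}
\]
Let $\Next(i,x)$ be $x$ if $\Test(i+1,x)$ succeeds, and $S(x)$ otherwise.
The definitions give the following.
\begin{enumerate}
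\item[(i)] The pair $(0,0)$ passes the test. If $(i,x)$ passes, so does
  $(i+1,\Next(i,x))$.
\item[(ii)] If $(T,x)$ passes, then $x$ is terminal.
\item[(iii)] If $(i,x)$ and $(i,y)$ pass and $x\ne y$, then one of $x,y$ is
  terminal or they form a violation~(V3).
\end{enumerate}
We identify the strings with the first $2^\ell$ elements of $[N]$, where
$N=2^{\ell+n+C_1}$ for a large constant~$C_1$. The other elements fail all
tests.

Suppose first that there are no violations. Every non-isolated $x\ne0$
then has the regular predecessor $P(x)$, whose potential is smaller. So the
non-isolated strings form a single path from $0$ to the end, and exactly
one string $v_i$ passes at each time~$i$. This is a line in the sense of
Section~\ref{sec:hide}, and $v_T$ is the end. For the corresponding
map~$F$, every $x$ with $\|x-x^*\|\le1$ satisfies
\begin{equation}\label{eq:decode}
|z(x)_1-8Qv_T|\le1 ,
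\end{equation}
which determines $v_T$. With Lemmas~\ref{lem:G}(a) and~\ref{lem:F}, this
proves the second part of the theorem.

For an arbitrary instance, let $R=4a$. We direct an edge by running the
algorithm of Lemma~\ref{lem:cell} at both endpoints and applying the rule
for~$\phi_F$. If the algorithm fails or exceeds its time bound, the edge
points upwards. An instance without violations yields the USO $\phi_F$, so
the promise is preserved.

Finally, consider any solution of the resulting \textsc{Box-USO} instance.
It is witnessed by the edges at one or two vertices. Recompute these edges
and record all calls of \Test\ and \Next. List the pairs found to pass,
including $(0,0)$ and those produced by \Next, which is applied only to
pairs that passed. If two listed pairs have the same time and different
strings, we are done by~(iii).

Otherwise, complete the list to a line, choosing for each missing time a
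label that was not tested at that time. There are at least two choices,
because the number of tests is polynomial in $\log N$. The recorded answers
are correct for every such completion, so the recomputed edges agree with
its USO. Our solution is therefore not a violation but the sink $u$ of each
of these USOs. By~\eqref{eq:decode} with $x=u/2$, all completions have the
same~$v_T$. Hence the list contains a pair $(T,v_T)$, and $v_T$ is terminal
by~(ii).
\end{proof}

\begin{remark}
Finding $v_T$ from circuits for \Test\ and \Next\ is the
sink-of-verifiable-line problem. Bitansky, Paneth and Rosen~\cite{BPR}
showed that it has no polynomial-time algorithm if subexponentially secure
indistinguishability obfuscation and injective one-way functions exist. By
Lemmas~\ref{lem:F}, \ref{lem:uso} and~\ref{lem:cell}, the same assumptions
exclude polynomial-time algorithms for both of our problems, even on inputs
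that are guaranteed to be P-functions or USOs.

Our boxes have more points on a side than the hidden line has labels. Can
$R$ be made polynomial in $\log T$ and $\log N$, at the price of a
polynomially larger dimension? This would extend the hardness to cubes.
\end{remark}

\end{document}
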